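\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\w}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\title[An exponential Mukai inequality]{An exponential Mukai inequality for Fano varieties with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

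\begin{document}

\begin{abstract}
Let $X$ be a smooth complex Fano variety with Picard number $\rho$ and pseudoindex $\iota$. We show that a torus acting on $X$ with isolated fixed points has at least $\iota^{\rho}$ of them, and that this number is attained only when $X\cong(\pr^{\iota-1})^{\rho}$ (Th.~\ref{main}). For $\iota\geq 2$ we refine the bound to a product of $\rho$ successive pseudoindices, and then equality characterizes all products of projective spaces (Th.~\ref{refinedintro}). We also bound from below the sum of the even Betti numbers of $X$ when the fixed locus has positive dimension (Th.~\ref{generalintro}).

The proof views the eigenvalues of equivariant quantum multiplication by divisors as a moving algebraic curve, and bounds the degree of this curve by differentiating the polynomials that vanish along it.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Products of projective spaces are extremal among Fano varieties for several numerical problems. The best known instance involves the Picard number $\rho_X$ and the \emph{pseudoindex} $\iota_X$ of a smooth complex Fano variety $X$ of dimension $n$, that is, the least anticanonical degree of a rational curve in $X$. The generalized Mukai conjecture \cite{mukai,BCDD} states that
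$$n\geq\rho_X(\iota_X-1),$$
with equality only for $(\pr^{\iota_X-1})^{\rho_X}$. It was proved for toric varieties in \cite{vertices}, for spherical varieties in \cite{GHP}, and recently for all smooth Fano varieties in \cite{OAI}.

In this paper we consider the same problem with the dimension of $X$ replaced by the size of its cohomology. Set $b(X):=\sum_jb_{2j}(X)$; for $(\pr^{\iota-1})^{\rho}$ this number is $\iota^{\rho}$.
\begin{question}\label{question}
Does every smooth Fano variety $X$ satisfy $b(X)\geq\iota_X^{\rho_X}$?
\end{question}
We have not found this question in the literature. It has a concrete meaning when a torus acts on $X$ with finitely many fixed points, because then $b(X)$ is both the topological Euler characteristic and the number of fixed points \cite{BB}. We settle it in this setting, together with the case of equality.
\begin{thm}[Cor.~\ref{mainfinal}]\label{main}
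Let $X$ be a smooth Fano variety on which a torus $T$ acts with finitely many fixed points. Then
$$\#X^T\geq \iota_X^{\rho_X},$$
and equality holds if and only if $X\cong(\pr^{\iota_X-1})^{\rho_X}$.
\end{thm}
Let us compare this with the available estimates. The classical lower bound for the number of fixed points is $n+1$; see \cite{PT,GPS} for the corresponding problem on symplectic and almost complex manifolds. The hard Lefschetz theorem improves it to $\rho_X(n-1)+2$, which together with the Mukai inequality is quadratic in $\rho_X$. The results in \cite{OAI} also bound from below the Betti numbers of low degree (see the proof of Prop.~\ref{noaction}), but for fixed $\iota_X$ this is again polynomial in $\rho_X$. For Hamiltonian torus actions, the Mukai inequality itself is studied in \cite{CPS,holmes}. To our knowledge Th.~\ref{main} is new even for toric varieties.

The theorem applies in particular to all smooth spherical Fano varieties.
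\begin{corollary}[Cor.~\ref{orbits}]\label{orbitsintro}
Let $X$ be a smooth Fano variety on which a connected reductive group acts with finitely many orbits. Then $b(X)\geq\iota_X^{\rho_X}$, with equality only for $(\pr^{\iota_X-1})^{\rho_X}$.
\end{corollary}
In the toric case this says that if a smooth Fano polytope of dimension $n$ has $n+\rho$ vertices, and all edges of the dual polytope have lattice length at least $\iota$, then it has at least $\iota^{\rho}$ facets.

\medskip

We deduce Th.~\ref{main} from a finer statement, which takes into account rational curves in all numerical directions. For $j=1,\dotsc,\rho_X$ let $\iota_j$ be the least integer $d$ such that the rational curves of anticanonical degree at most $d$ span a space of numerical classes of dimension at least $j$. We call $\iota_X=\iota_1\leq\cdots\leq\iota_{\rho_X}$ the {\bf successive pseudoindices} of $X$.
\begin{thm}[Th.~\ref{refined}]\label{refinedintro}
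Let $X$ be a smooth Fano variety with $\iota_X\geq 2$, on which a torus $T$ acts with finitely many fixed points. Then
$$\#X^T\geq\iota_1\cdots\iota_{\rho_X},$$
and equality holds if and only if $X$ is a product of projective spaces.
\end{thm}
For an arbitrary action we lose a factor depending on the fixed locus.
\begin{thm}[Th.~\ref{general}]\label{generalintro}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$, with an action of a torus $T$, and set $\delta:=\dim X^T$. Then
$$b(X)\geq\prod_{j=1}^{\rho_X}\frac{\iota_j}{\delta+1}.$$
\end{thm}
This bound has content only when the fixed locus is small compared with the pseudoindices. In particular we do not answer Question \ref{question} for arbitrary Fano varieties; two cases that need no group action are treated in Prop.~\ref{noaction}.

\medskip

Let us describe the two tools on which the proofs rely.

\medskip

\noindent{\bf Quantum multiplication by divisors.}
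A basis of divisor classes acts on the small quantum cohomology of $X$ by $\rho_X$ commuting matrices, which depend on $\rho_X$ parameters $q$. The variety of their joint eigenvalues goes back to \cite{GK}. The key step in \cite{OAI} is that some joint eigenvalue has algebraically independent coordinates, and we take this result as an input (Th.~\ref{input}).

We use it in equivariant quantum cohomology. Here one more parameter $t$, which records anticanonical degrees, turns a joint eigenvalue into a curve $\Gamma_q$ in an affine space of dimension $\rho_X+1$, of degree at most $b(X)$. As $q$ varies, these curves fill a dense subset. When the fixed points are isolated, the branches of $\Gamma_q$ along the hyperplane $t=0$ are independent of $q$ modulo $t^{\iota_X}$.

\medskip

\noindent{\bf Moving curves with prescribed contact.}
We show that a curve moving in this way has degree at least $\iota_X^{\rho_X}$ (Prop.~\ref{contact}). This is the value for a complete intersection of $\rho_X$ hypersurfaces of degree $\iota_X$, but we know nothing about the equations of $\Gamma_q$. Instead we filter all polynomials by their order of vanishing along $\Gamma_q$, and differentiate them with respect to $q$. The idea of differentiating a family of singular divisors in the direction of the parameters comes from the theory of Seshadri constants, see \cite{xu,EKL}.

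\medskip

The paper is organized in five further sections. Section \ref{notation} sets up the quantum matrices and states the results that we quote. In Section \ref{seccurves} we prove the degree bound for moving curves; this part does not involve Fano varieties. We apply it in Section \ref{secbound} to obtain Th.~\ref{generalintro}. In Section \ref{secequality} we study the case of equality, and prove Theorems \ref{main} and \ref{refinedintro} and Cor.~\ref{orbitsintro}. Section \ref{secexamples} contains examples and the two cases without a group action.

\section{Notation and preliminaries}\label{notation}
\noindent
Throughout the paper $X$ is a smooth complex Fano variety of dimension $n>0$, and $\rho:=\rho_X$. We write $\N(X)$ and $\Nu(X)$ for the real vector spaces of numerical classes of curves and of divisors, and $\Lambda\subset\N(X)$ for the lattice of integral classes. The \emph{degree} of $\beta\in\N(X)$ is $d_\beta:=-K_X\cdot\beta$. We denote by $M\subset\Lambda$ the monoid generated by the classes of rational curves. It spans $\N(X)$ by the cone theorem, and it has finitely many elements of each degree.

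Cohomology has complex coefficients. We only use its even part, and we give degree $j$ to the classes in $H^{2j}$.
\begin{definition}
For $j=1,\dotsc,\rho$, the {\bf $j$-th pseudoindex} $\iota_j$ is the least $d$ such that the elements of $M$ of degree at most $d$ span a subspace of dimension at least $j$.
\end{definition}
This agrees with the definition in the Introduction, because an element of $M$ of degree at most $d$ is a sum of classes of rational curves of degree at most $d$.
\begin{remark}\label{adapted}
The subspaces $V_j\subset\N(X)$ spanned by the elements of $M$ of degree $<\iota_j$ are nested, and $\dim V_j\leq j-1$. By refining them to a complete rational flag, we find divisors $D_1,\dotsc,D_\rho$ whose classes form a basis of $\Nu(X)$, and such that
$$D_j\cdot\beta=0\quad\text{for every $\beta\in M$ with $d_\beta<\iota_j$.}$$
We fix such divisors once and for all.
\end{remark}

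\medskip

\noindent{\bf Fields and derivations.}
Let $\C[\Lambda]$ be the group algebra of $\Lambda$, with basis $q^\beta$, and let $\K$ be an algebraic closure of its field of fractions. For $i=1,\dotsc,\rho$ there is a unique $\C$-derivation $\partial_i$ of $\K$ with
$$\partial_iq^\beta=(D_i\cdot\beta)\,q^\beta,$$
and these form a basis of the space of $\C$-derivations of $\K$.

Let $\Omega:=\bigcup_r\K((t^{1/r}))$ be the field of Puiseux series, which is algebraically closed, and $v$ its valuation, with $v(t)=1$. We let $\partial_i$ act on $\Omega$ coefficient by coefficient, so that $\partial_it=0$ and $v(\partial_if)\geq v(f)$. In characteristic zero a derivation extends uniquely to an algebraic extension. Hence every finite extension $L\subset\Omega$ of $\K(t)$ is stable under $\partial_i$, and every $\K(t)$-embedding $L\to\Omega$ commutes with $\partial_i$.

A \emph{joint eigenvalue} of commuting matrices $A_1,\dotsc,A_\rho$ over an algebraically closed field is the tuple of their eigenvalues on a common eigenvector. These are also the tuples that appear on the diagonal in a simultaneous triangular form.

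\medskip

\noindent{\bf Quantum cohomology.}
For $\beta\in M\smallsetminus\{0\}$ let $S_\beta$ be the endomorphism of $H^{2*}(X)$ defined by the two-point Gromov--Witten invariants of genus zero and numerical class $\beta$:
$$\int_XS_\beta(x)\cup y=\langle x,y\rangle_\beta.$$
It has degree $1-d_\beta$. Small quantum multiplication by $D_j$ is the operator
\begin{equation}\label{ordinary}
\overline{A}_j=(D_j\cup\,\cdot\,)+\sum_{\beta\in M\smallsetminus\{0\}}(D_j\cdot\beta)\,q^\beta S_\beta,
\end{equation}
which we regard as a matrix over $\K$.
\begin{thm}[\cite{OAI}, \S4 and \S5]\label{input}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$.
\begin{enumerate}[$(a)$]
\item Some joint eigenvalue of $\overline{A}_1,\dotsc,\overline{A}_\rho$ has coordinates that are algebraically independent over $\C$. In particular $F(\overline{A}_1,\dotsc,\overline{A}_\rho)\neq 0$ for every non-zero polynomial $F$ with complex coefficients.
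\item There are linearly independent classes $\beta_1,\dotsc,\beta_\rho\in M$ such that $S_{\beta_1}\cdots S_{\beta_\rho}\neq 0$.
\end{enumerate}
\end{thm}
Statement $(a)$ does not depend on the chosen basis of divisors. Statement $(b)$ is used only for the case of equality.

\medskip

\noindent{\bf Torus actions.}
Given an action of a torus on $X$, a general one-parameter subgroup has the same fixed locus. So from now on the torus is $T=\C^*$. We write $H_T^*(\text{pt})=\C[u]$ and $H_T:=H_T^{2*}(X)$.

Since $X$ is smooth and projective, $H_T$ is a graded free $\C[u]$-module with $H_T/uH_T=H^{2*}(X)$ \cite{kirwan}; its rank is $b(X)$. By the localization theorem \cite{AB}, restriction to the fixed locus gives a ring isomorphism
\begin{equation}\label{localization}
H_T/(u-1)H_T\cong\bigoplus_ZH^{2*}(Z),
\end{equation}
where $Z$ runs over the connected components of $X^T$. We choose lifts $\w{D}_j\in H_T^2(X)$ of the classes $D_j$. The component of $\w{D}_j$ in $H^{2*}(Z)$ is the sum of a complex number and of $D_{j|Z}$.

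The small equivariant quantum product makes $H_T\otimes_{\C}\C[M]$ a commutative, associative, graded algebra with $\deg q^\beta=d_\beta$. It reduces to the ordinary quantum product for $u=0$, and the divisor equation holds for the classes $\w{D}_j$; see \cite{givental}, \cite{GP}, and \cite[\S2]{iritani}. We extend scalars along $\C[M]\to\K[t]$, $q^\beta\mapsto t^{d_\beta}q^\beta$, and obtain a graded algebra
$$R:=H_T\otimes_{\C[u]}\K[u,t],$$
where $u$ and $t$ have degree one and $\K$ has degree zero. It is free of rank $b(X)$ over $\K[u,t]$. In a homogeneous $\C[u]$-basis of $H_T$, multiplication by $\w{D}_j$ is given by the matrix
\begin{equation}\label{matrices}
A_j(u,t)=A_j(u,0)+\sum_{\beta\in M\smallsetminus\{0\}}(D_j\cdot\beta)\,t^{d_\beta}q^\beta S^T_\beta(u).
\end{equation}
Here $A_j(u,0)$ is the equivariant cup product by $\w{D}_j$, and $S^T_\beta(u)$ is the equivariant version of $S_\beta$; both have entries in $\C[u]$. The sum is finite, because $S^T_\beta$ has degree $1-d_\beta$ and so vanishes for $d_\beta>n+1$. The matrices $A_j(u,t)$ commute, they represent homogeneous endomorphisms of degree one, and $A_j(0,1)=\overline{A}_j$.

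\medskip

\noindent{\bf Families of rational curves.}
A \emph{family} of rational curves is an irreducible component of the normalized space of rational curves in $X$. It is \emph{unsplit} if it is proper, and \emph{covering} if its members dominate $X$.
\begin{lemma}[\cite{BCDD}, Th.~5.2; \cite{ACO}, Lemma 5.4]\label{chains}
Let $V^1,\dotsc,V^k$ be unsplit families with linearly independent classes, of degrees $d_1,\dotsc,d_k$, and let $x\in X$. Consider the chains $C_1,\dotsc,C_k$ with $C_i$ in $V^i$, $x\in C_1$, and $C_i\cap C_{i+1}\neq\emptyset$. If such a chain exists, then the union of the curves $C_k$ has dimension at least $\sum_i(d_i-1)$.
\end{lemma}
\begin{thm}[\cite{occhetta}, Th.~1.1]\label{occhetta}
Suppose that $X$ has unsplit covering families $V^1,\dotsc,V^k$ with linearly independent classes, of degrees $d_1,\dotsc,d_k$, such that $\sum_i(d_i-1)=n$. Then $X\cong\pr^{d_1-1}\times\cdots\times\pr^{d_k-1}$.
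\end{thm}

\section{Moving curves with prescribed contact}\label{seccurves}
\noindent
This section is devoted to the following degree bound. One should think of $\lambda$ as a branch of a curve in affine space that depends on the parameters $q$. Condition $(b)$ says that the curve moves in every normal direction, and condition $(c)$ that the motion vanishes to high order along $t=0$.
\begin{proposition}\label{contact}
Let $\lambda=(\lambda_1,\dotsc,\lambda_\rho)\in\Omega^\rho$ be algebraic over $\K(t)$, and set $L:=\K(t,\lambda)$ and $m:=[L:\K(t)]$. Let $w_1,\dotsc,w_\rho$ be positive rational numbers, and assume that:
\begin{enumerate}[$(a)$]
\item for every $j$, $\lambda_j$ is integral over $\K[t]$ and $\lambda_j/t$ is integral over $\K[1/t]$;
\item $\det(\partial_i\lambda_j)\neq 0$;
\item $v(\sigma(\partial_i\lambda_j))\geq w_i$ for all $i,j$ and every $\K(t)$-embedding $\sigma\colon L\to\Omega$.
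\end{enumerate}
Then $m\geq w_1\cdots w_\rho$.
\end{proposition}
Let $\mathcal{P}_d\subset\K[t,p_1,\dotsc,p_\rho]$ be the space of polynomials of total degree at most $d$. For $a\in\Z_{\geq 0}^\rho$ we set $|a|:=\sum_ia_i$, $a\cdot w:=\sum_ia_iw_i$, and
$$W_{d,a}:=\bigl\{G(t,\lambda)\ \big|\ G\in\mathcal{P}_d\text{ and }v\bigl(\sigma(G(t,\lambda))\bigr)\geq a\cdot w\text{ for every }\sigma\bigr\}\subset L.$$
This is a $\K$-vector space; dimensions are taken over $\K$. The next lemma is the main step, and we will use it again in Section \ref{secequality}.
\begin{lemma}\label{count}
In the setting of Prop.~\ref{contact}, for every $d\geq 0$ we have
$$\dim\mathcal{P}_d\leq\sum_{a\in\Z_{\geq 0}^\rho}\dim W_{d,a}.$$
\end{lemma}
\begin{proof}
For $F\in\mathcal{P}_d$ consider the Taylor expansion at $\lambda$:
$$F(t,\lambda+z)=\sum_{l\geq 0}F_l(z),$$
where $F_l\in L[z_1,\dotsc,z_\rho]$ is homogeneous of degree $l$. The coefficients of $F_l$ belong to $\K[t,\lambda]$. Set
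$$\mathcal{P}_d^k:=\{F\in\mathcal{P}_d\,|\,F_l=0\text{ for }l<k\}.$$
This is a decreasing filtration by $\K$-subspaces, with $\mathcal{P}_d^0=\mathcal{P}_d$ and $\mathcal{P}_d^{d+1}=0$.

We introduce two kinds of operators. Let $\theta_iF\in\mathcal{P}_d$ be obtained by applying $\partial_i$ to the coefficients of $F$, which lie in $\K$. Let moreover
$$\xi_i:=\sum_{j=1}^\rho(\partial_i\lambda_j)\frac{\partial}{\partial z_j};$$
these are commuting $L$-linear operators on $L[z]$. We apply $\partial_i$ to the coefficients of $F(t,\lambda+z)\in L[z]$. By the chain rule, in degree $l$ we get
$$\partial_i(F_l)=(\theta_iF)_l+\xi_i(F_{l+1}).$$
If $F\in\mathcal{P}_d^k$ with $k\geq 1$, the left hand side vanishes for $l\leq k-1$. Therefore
$$\theta_iF\in\mathcal{P}_d^{k-1}\quad\text{and}\quad(\theta_iF)_{k-1}=-\xi_i(F_k).$$
By iteration, for $F\in\mathcal{P}_d^k$ and $|a|=k$ we obtain
\begin{equation}\label{twoforms}
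g_a(F):=\xi_1^{a_1}\cdots\xi_\rho^{a_\rho}(F_k)=(-1)^k\bigl(\theta_1^{a_1}\cdots\theta_\rho^{a_\rho}F\bigr)(t,\lambda)\in L.
\end{equation}

The second expression shows that $g_a(F)$ is the value at $(t,\lambda)$ of an element of $\mathcal{P}_d$. The first one shows that $g_a$ is $\K$-linear. It also writes $g_a(F)$ as a sum of terms, each of which is the product of an element of $\K[t,\lambda]$ and, for every $i$, of $a_i$ factors of the form $\partial_i\lambda_j$. By $(a)$ we have $v(\sigma(f))\geq 0$ for $f\in\K[t,\lambda]$, so $(c)$ gives $v(\sigma(g_a(F)))\geq a\cdot w$ for every $\sigma$. Thus $g_a(F)\in W_{d,a}$.

Finally, by $(b)$ the operators $\xi_i$ span the same $L$-vector space as the operators $\partial/\partial z_j$. Hence $F_k=0$ if and only if $g_a(F)=0$ for every $a$ with $|a|=k$. We get an injective linear map
$$\mathcal{P}_d^k/\mathcal{P}_d^{k+1}\longrightarrow\bigoplus_{|a|=k}W_{d,a},$$
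and the statement follows by summing over $k$.
\end{proof}
\begin{proof}[Proof of Prop.~\ref{contact}]
Let $Y$ be the smooth projective curve over $\K$ with function field $L$. Let $E_0$ and $E_\infty$ be the divisors of zeros and of poles of $t$ on $Y$; both have degree $m$. For every $y\in E_0$ there is an embedding $\sigma$ such that $\ord_y(f)=\ord_y(t)\,v(\sigma(f))$ for all $f\in L$.

By $(a)$, the functions $t,\lambda_1,\dotsc,\lambda_\rho$ have poles bounded by $E_\infty$. Therefore
$$W_{d,a}\subset H^0\bigl(Y,\lfloor dE_\infty-(a\cdot w)E_0\rfloor\bigr).$$
This divisor has degree at most $m(d-a\cdot w)$. So $W_{d,a}=0$ when $a\cdot w>d$, and otherwise $\dim W_{d,a}\leq m(d-a\cdot w)+1$. Lemma \ref{count} gives
$$\binom{d+\rho+1}{\rho+1}\leq\sum_{a\cdot w\leq d}\bigl(m(d-a\cdot w)+1\bigr).$$
We divide by $d^{\rho+1}$ and let $d$ go to infinity. The right hand side becomes a Riemann sum, and we get
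$$\frac{1}{(\rho+1)!}\leq m\int_{x\geq 0,\ x\cdot w\leq 1}(1-x\cdot w)\,dx=\frac{m}{(\rho+1)!\,w_1\cdots w_\rho},$$
which is the statement.
\end{proof}

\section{Equivariant eigenvalues and the lower bound}\label{secbound}
\noindent
Here we prove Th.~\ref{generalintro}, which we restate.
\begin{thm}\label{general}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$, with an action of $T=\C^*$, and set $\delta:=\dim X^T$. Then
$$b(X)\geq\prod_{j=1}^{\rho}\frac{\iota_j}{\delta+1}.$$
\end{thm}
\begin{prg}[\em Overview of the proof of Th.~\ref{general}]
We consider the commuting matrices $B_j:=A_j(1,t)$, with entries in $\K[t]$, and we apply Prop.~\ref{contact} to one of their joint eigenvalues. Condition $(a)$ comes from the grading (Lemma \ref{growth}). Condition $(b)$ holds for a suitable eigenvalue, by Th.~\ref{input} (Lemma \ref{independent}).

The action is needed for $(c)$. At $t=0$ the Jordan blocks of $B_j$ have size at most $\delta+1$, and this controls the perturbation of the eigenvalues. In this way we bound the order of $\partial_i\lambda_j$ in terms of $\iota_j$, and the symmetry of the matrix $(\partial_i\lambda_j)$ turns this into the required bound in terms of $\iota_i$ (Lemmas \ref{symmetric} and \ref{order}).
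\end{prg}
We keep the assumptions of Th.~\ref{general} in the whole section. Joint eigenvalues of $B_1,\dotsc,B_\rho$ are taken in $\Omega^\rho$.
\begin{lemma}\label{growth}
Let $\lambda$ be a joint eigenvalue. Then $\lambda_j$ is integral over $\K[t]$, and $\lambda_j/t$ is integral over $\K[1/t]$.
\end{lemma}
\begin{proof}
The first claim holds because $B_j$ has entries in $\K[t]$. Let $n_k$ be the degrees of the elements of our basis of $H_T$. The entry $(l,k)$ of $A_j(u,t)$ is a homogeneous polynomial of degree $n_k+1-n_l$. Hence $t^{-1}B_j$ is conjugate to $A_j(1/t,1)$ by the diagonal matrix with entries $t^{n_k}$, and this gives the second claim.
\end{proof}
\begin{lemma}\label{independent}
There is a joint eigenvalue $\lambda$ such that $\det(\partial_i\lambda_j)\neq 0$.
\end{lemma}
\begin{proof}
The field $\K(t,\lambda)$ has transcendence degree $\rho$ over $\C(t)$, and $\partial_1,\dotsc,\partial_\rho$ form a basis of its derivations over $\C(t)$. By the Jacobian criterion it is enough to find $\lambda$ whose coordinates are algebraically independent over $\C(t)$.

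Suppose that there is none. By multiplying one relation for each joint eigenvalue, we get a non-zero $F\in\C[t,p_1,\dotsc,p_\rho]$ such that $F(t,B_1,\dotsc,B_\rho)$ is nilpotent. After replacing $F$ by a power, this matrix is zero. Let $F^h(u,t,p)$ be the homogenization of $F$, which is not divisible by $u$. The entries of
$$F^h\bigl(u,t,A_1(u,t),\dotsc,A_\rho(u,t)\bigr)$$
are homogeneous polynomials that vanish for $u=1$, so they vanish identically. Now we set $u=0$ and $t=1$. The polynomial $F^h(0,1,p)$ is non-zero, and it vanishes on $\overline{A}_1,\dotsc,\overline{A}_\rho$. This contradicts Th.~\ref{input}$(a)$.
\end{proof}
The next lemma is the well-known Lagrangian property of the variety of eigenvalues, see \cite{GK}. We include a proof that does not require semisimplicity.
\begin{lemma}\label{symmetric}
For every joint eigenvalue $\lambda$ we have $\partial_i\lambda_j=\partial_j\lambda_i$.
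\end{lemma}
\begin{proof}
Let $\pi$ be the projector onto the joint generalized eigenspace of $\lambda$, along the other ones, and let $r>0$ be its rank. Then $\pi$ commutes with each $B_j$, and $r\lambda_j=\tr(\pi B_j)$.

From $\pi^2=\pi$ we get $\partial_i\pi=\pi(\partial_i\pi)+(\partial_i\pi)\pi$ and $\pi(\partial_i\pi)\pi=0$. Hence
$$\tr\bigl((\partial_i\pi)B_j\bigr)=2\tr\bigl(\pi(\partial_i\pi)\pi B_j\bigr)=0,$$
so that $r\,\partial_i\lambda_j=\tr(\pi\,\partial_iB_j)$. By \eqref{matrices} we have
$$\partial_iB_j=\sum_\beta(D_i\cdot\beta)(D_j\cdot\beta)\,t^{d_\beta}q^\beta S_\beta^T(1),$$
which is symmetric in $i$ and $j$.
\end{proof}
\begin{lemma}\label{order}
For every joint eigenvalue $\lambda$ and all $i,j$ we have
$$v(\partial_i\lambda_j)\geq\frac{\iota_i}{\delta+1}.$$
\end{lemma}
\begin{proof}
Fix $i$. By \eqref{localization}, the complex matrix $A_i(1,0)$ acts on each $H^{2*}(Z)$ as a scalar plus the cup product by $D_{i|Z}$, and $(D_{i|Z})^{\delta+1}=0$. So it is annihilated by the polynomial
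$$\mu(x):=\prod_{c}(x-c)^{\delta+1},$$
where $c\in\C$ runs over its distinct eigenvalues.

By Rem.~\ref{adapted} and \eqref{matrices} we have $B_i\equiv A_i(1,0)$ modulo $t^{\iota_i}$. Thus $t^{-\iota_i}\mu(B_i)$ has entries in $\K[t]$, and its eigenvalue $t^{-\iota_i}\mu(\lambda_i)$ has non-negative valuation. In other words
$$(\delta+1)\sum_cv(\lambda_i-c)\geq\iota_i.$$
At most one summand is positive, because the numbers $c$ are distinct. So $v(\lambda_i-c)\geq\iota_i/(\delta+1)$ for some $c\in\C$. Using Lemma \ref{symmetric} we conclude that
\[v(\partial_i\lambda_j)=v\bigl(\partial_j(\lambda_i-c)\bigr)\geq\frac{\iota_i}{\delta+1}.\qedhere\]
\end{proof}
\begin{proof}[Proof of Th.~\ref{general}]
Let $\lambda$ be as in Lemma \ref{independent}, and set $L:=\K(t,\lambda)$ and $m:=[L:\K(t)]$. The matrices $B_j$ are defined over $\K(t)$. Hence, as $\sigma$ runs over the $m$ embeddings of $L$ in $\Omega$ over $\K(t)$, the tuples $\sigma(\lambda)$ are $m$ distinct joint eigenvalues. In particular $m\leq b(X)$.

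Since $\sigma$ commutes with $\partial_i$, Lemma \ref{order} applied to $\sigma(\lambda)$ gives condition $(c)$ of Prop.~\ref{contact}, with $w_i=\iota_i/(\delta+1)$. Condition $(a)$ is Lemma \ref{growth}, and $(b)$ holds by the choice of $\lambda$. Therefore
\begin{equation}\label{chain}
b(X)\geq m\geq\prod_{j=1}^\rho\frac{\iota_j}{\delta+1}.\qedhere
\end{equation}
\end{proof}

\section{The case of equality}\label{secequality}
\noindent
In this section the fixed points are isolated, so that $\delta=0$ and $\#X^T=b(X)$ by \eqref{localization}. We prove Th.~\ref{refinedintro} and derive its consequences.
\begin{thm}\label{refined}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$, on which $T=\C^*$ acts with finitely many fixed points. Then $b(X)\geq\iota_1\cdots\iota_\rho$, and equality holds if and only if $X$ is a product of projective spaces.
\end{thm}
\begin{prg}[\em Overview of the proof of Th.~\ref{refined}]
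When equality holds, all joint eigenvalues are conjugate. Then the spaces $W_{d,a}$ can be estimated inside the ring $R$, whose Hilbert series is known exactly. This compares the Poincar\'e polynomial of $X$ with that of a product of projective spaces, and bounds $n$ from above (Lemma \ref{dimension}). We conclude by means of families of rational curves (Lemma \ref{product}).
\end{prg}
\begin{lemma}\label{dimension}
In the setting of Th.~\ref{refined}, if $b(X)=\iota_1\cdots\iota_\rho$, then $n\leq\sum_j(\iota_j-1)$.
\end{lemma}
\begin{proof}
We keep the notation of the proof of Th.~\ref{general}, and set $b:=b(X)$ and $w:=(\iota_1,\dotsc,\iota_\rho)$. By \eqref{chain} we have $m=b$, so every joint eigenvalue has the form $\sigma(\lambda)$.

Consider $\widehat{R}:=R/(u-1)R\otimes_{\K[t]}\K[[t]]$. This is a finite free $\K[[t]]$-algebra, and $\widehat{R}/t\widehat{R}\cong\K^b$ by \eqref{localization}. By lifting idempotents we get $\widehat{R}\cong\K[[t]]^b$ as algebras. Let $\varphi_1,\dotsc,\varphi_b\colon R\to\K[[t]]$ be the resulting homomorphisms. For each $k$ the tuple $(\varphi_k(\w{D}_j))_j$ is a joint eigenvalue, hence it equals $\sigma_k(\lambda)$ for some embedding $\sigma_k$.

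Let us show that
\begin{equation}\label{inside}
\dim W_{d,a}\leq\dim R_{d-a\cdot w},
\end{equation}
where $R_l$ is the part of $R$ of degree $l$. Take $G\in\mathcal{P}_d$ with $G(t,\lambda)\in W_{d,a}$. We homogenize $G$ to degree $d$ by means of $u$, and evaluate it on $\w{D}_1,\dotsc,\w{D}_\rho$ with the quantum product. This gives $\gamma\in R_d$ such that
$$\varphi_k(\gamma)=\sigma_k\bigl(G(t,\lambda)\bigr)\in t^{a\cdot w}\K[[t]]\quad\text{for every }k.$$
So the image of $\gamma$ in $\widehat{R}$ is divisible by $t^{a\cdot w}$. The coordinates of $\gamma$ in our basis are homogeneous polynomials in $u$ and $t$, and we have just seen that they become divisible by $t^{a\cdot w}$ for $u=1$. Hence $\gamma\in t^{a\cdot w}R_{d-a\cdot w}$. It follows that $\sigma_1(W_{d,a})\subset\varphi_1(t^{a\cdot w}R_{d-a\cdot w})$, which gives \eqref{inside}.

Set
$$P(s):=\sum_{j=0}^nb_{2j}(X)s^j\quad\text{and}\quad Q(s):=\prod_{j=1}^\rho(1+s+\cdots+s^{\iota_j-1}).$$
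The Hilbert series of $R$ is $P(s)/(1-s)^2$. We combine Lemma \ref{count} with \eqref{inside}, multiply by $s^d$, and sum over $d$. For $0<s<1$ we obtain
$$\frac{1}{(1-s)^{\rho+2}}\leq\frac{P(s)}{(1-s)^2\prod_j(1-s^{\iota_j})},$$
that is, $P(s)\geq Q(s)$. Since $P(1)=Q(1)=b$, this implies $P'(1)\leq Q'(1)$. Both polynomials are palindromic, $P$ by Poincar\'e duality. Therefore $P'(1)=nb/2$ and $Q'(1)=\sum_j(\iota_j-1)b/2$, and the statement follows.
\end{proof}
The following is the argument used in \cite{OAI} for equality in the Mukai inequality, adapted to successive pseudoindices.
\begin{lemma}\label{product}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$ and $n\leq\sum_j(\iota_j-1)$. Then $X\cong\pr^{\iota_1-1}\times\cdots\times\pr^{\iota_\rho-1}$.
\end{lemma}
\begin{proof}
Let $\beta_1,\dotsc,\beta_\rho$ be as in Th.~\ref{input}$(b)$, and set $d_i:=d_{\beta_i}$. The non-zero operator $S_{\beta_1}\cdots S_{\beta_\rho}$ lowers degrees by $\sum_i(d_i-1)$, so this sum is at most $n$. On the other hand the classes $\beta_i$ are linearly independent, so the $j$-th smallest of the $d_i$ is at least $\iota_j$. We conclude that $d_1,\dotsc,d_\rho$ is a permutation of $\iota_1,\dotsc,\iota_\rho$, and that $\sum_i(d_i-1)=n$.

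We claim that $\beta_i$ is not a sum of two non-zero elements of $M$. Indeed, the span of the elements of $M$ of degree $<d_i$ has dimension $\#\{j\,|\,\iota_j<d_i\}$. Hence it has as a basis the classes $\beta_k$ with $d_k<d_i$, and it does not contain $\beta_i$. This proves the claim. Therefore every stable map of genus zero and class $\beta_i$ has as image a rational curve of class $\beta_i$, and every family containing such a curve is unsplit.

The operator $S_{\beta_1}\cdots S_{\beta_\rho}$ is induced by a cycle class on the fiber product, over the evaluation maps, of the spaces of two-pointed stable maps of classes $\beta_1,\dotsc,\beta_\rho$. So this fiber product is non-empty, and there are rational curves $C_i$ of class $\beta_i$ with $C_i\cap C_{i+1}\neq\emptyset$. Let $V^i$ be a family containing $C_i$.

By Lemma \ref{chains}, $V^\rho$ is covering. Since it is also unsplit, one of its members meets $C_1$, and we get a chain for the ordering $V^\rho,V^1,\dotsc,V^{\rho-1}$. By the same lemma $V^{\rho-1}$ is covering. Repeating this we see that every $V^i$ is covering, and we apply Th.~\ref{occhetta}.
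\end{proof}
\begin{proof}[Proof of Th.~\ref{refined}]
The inequality is Th.~\ref{general} with $\delta=0$. If equality holds, then $X$ is a product of projective spaces by Lemmas \ref{dimension} and \ref{product}. Conversely, if $X=\pr^{n_1}\times\cdots\times\pr^{n_\rho}$ with $n_1\leq\cdots\leq n_\rho$, then $\iota_j=n_j+1$ and $b(X)=\prod_j(n_j+1)$.
\end{proof}
\begin{corollary}\label{mainfinal}
Let $X$ be a smooth Fano variety on which a torus acts with finitely many fixed points. Then $b(X)\geq\iota_X^{\rho}$, and equality holds if and only if $X\cong(\pr^{\iota_X-1})^{\rho}$.
\end{corollary}
\begin{proof}
If $\iota_X=1$ the inequality is strict, since $b(X)\geq n+1>1$. If $\iota_X\geq 2$, Th.~\ref{refined} gives $b(X)\geq\iota_1\cdots\iota_\rho\geq\iota_X^\rho$. Both are equalities exactly when $X$ is a product of projective spaces and $\iota_j=\iota_X$ for every $j$.
\end{proof}
\begin{corollary}\label{orbits}
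The conclusion of Cor.~\ref{mainfinal} holds for every smooth Fano variety $X$ on which a connected reductive group $G$ acts with finitely many orbits.
\end{corollary}
\begin{proof}
Let $x\in X$ be fixed by a maximal torus of $G$. The tangent space at $x$ of the orbit $Gx$ is a quotient of the sum of the root spaces of $G$, so it has no zero weight. Hence $x$ is an isolated fixed point of its orbit. It follows that the torus has finitely many fixed points in $X$, and Cor.~\ref{mainfinal} applies.
\end{proof}

\section{Examples}\label{secexamples}
\subsection{The extremal case and its neighbours}
\begin{example}
Let $X=(\pr^{\iota-1})^\rho$, with $\C^*$ acting on the $j$-th factor with distinct weights. For the hyperplane classes $D_j$ and suitable coordinates $q_j$, the joint eigenvalues of the matrices $B_j$ are the solutions of
$$\prod_{k=1}^{\iota}(p_j-c_{jk})=q_jt^{\iota},\qquad j=1,\dotsc,\rho,$$
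where $c_{j1},\dotsc,c_{j\iota}$ are the values of $\w{D}_j$ at the fixed points. Here the curve of Section \ref{seccurves} is a complete intersection of degree $\iota^\rho$. In particular Prop.~\ref{contact} is sharp.
\end{example}
\begin{example}
For $k\geq 2$ let $X$ be the product of $\pr(T_{\pr^k})$ with $\rho-2$ copies of $\pr^{k-1}$. Then $X$ is homogeneous, $\iota_X=k$, and $b(X)=k^{\rho-1}(k+1)$. Thus the ratio $b(X)/\iota_X^{\rho}$ can be arbitrarily close to $1$ for varieties that are not products of projective spaces.
\end{example}

\subsection{Two cases without a group action}
The following consequences of Th.~\ref{input} give some evidence for a positive answer to Question \ref{question} in general.
\begin{proposition}\label{noaction}
Let $X$ be a smooth Fano variety with $\iota_X\geq 2$.
\begin{enumerate}[$(a)$]
\item If $\rho\leq 2$, then $b(X)\geq\iota_X^\rho$.
\item If $-K_X\equiv a_1L_1+\cdots+a_\rho L_\rho$, where $L_1,\dotsc,L_\rho$ are nef line bundles that form a basis of $\Nu(X)$ and $a_j>0$, then $b(X)\geq a_1\cdots a_\rho$.
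\end{enumerate}
\end{proposition}
\begin{proof}
By Th.~\ref{input}$(a)$, the graded homomorphism
$$\Phi\colon\C[p_1,\dotsc,p_\rho]\longrightarrow H^{2*}(X)\otimes\C[M],\qquad p_j\mapsto D_j,$$
to the small quantum cohomology ring is injective.

In degree $j<\iota_X$ the target is just $H^{2j}(X)$, so $b_{2j}(X)\geq\binom{\rho+j-1}{j}$. Moreover $n\geq\rho(\iota_X-1)$ by Th.~\ref{input}$(b)$. For $\rho=1$ we get $b(X)\geq n+1\geq\iota_X$. For $\rho=2$, Poincar\'e duality gives $b(X)\geq 2(1+\cdots+(\iota_X-1))+\iota_X=\iota_X^2$. This proves $(a)$.

For $(b)$, the map $\beta\mapsto(L_j\cdot\beta)_j$ embeds $M$ in $\Z_{\geq 0}^\rho$. Hence $M$ has at most $d^\rho/(\rho!\,a_1\cdots a_\rho)+O(d^{\rho-1})$ elements of degree at most $d$. We conclude by comparing the dimensions of the source and the target of $\Phi$ in degrees at most $d$, for large $d$.
\end{proof}
The count in $(b)$ depends on the shape of the cone of curves, while the count in Section \ref{seccurves} does not. The difference already appears for toric varieties.
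\begin{example}
Write the del Pezzo surface $S$ of degree $6$ as a GIT quotient of $\C^6$ by $(\C^*)^4$. For $k\geq 2$ let $X$ be the quotient of $\C^{6k}$ obtained by repeating each weight $k$ times, with the same stability condition. Then $X$ is a smooth toric Fano variety of dimension $6k-4$ that contains $S$. Restriction to $S$ identifies the Picard groups and the nef cones, and $-K_X$ restricts to $-kK_S$. Hence $\rho_X=4$ and $\iota_X=k$, and $b(X)=6k^4$.

Every non-trivial nef line bundle on $S$ has anticanonical degree at least $2$. So in any decomposition as in Prop.~\ref{noaction}$(b)$ we have $\sum_ja_j\leq 3k$, and therefore $a_1a_2a_3a_4\leq(3k/4)^4$. This is smaller than the bound $k^4$ given by Th.~\ref{main}.
\end{example}

\end{document}
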